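# Mean-Based Bidders Learn the Second Price

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Hu, Lin and Zheng proved that mean-based learners in a repeated first-price auction converge to equilibrium when the highest value is tied. When the highest value is unique, they gave a non-convergence example and left the long-run outcome open. We determine that outcome. For all mean-based algorithms, the highest-value bidder wins and pays exactly the second-highest value in all but a vanishing fraction of rounds. There is one exceptional configuration of values, which we also solve. We prove a finite-time bound for every value profile, with optimal dependence on the horizon. We also identify the possible limits of play, prove last-iterate Nash convergence for constant-step Hedge, and remove the convergence assumption from the second-price theorem of Kolumbus and Nisan, as they conjectured.

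## 1. Model

We use the model of [DHLZ]. There are $N\ge2$ bidders with fixed integer values $V\ge v_1\ge\dots\ge v_N\ge1$. In round $t$, bidder $i$ bids $b_i^t\in\{0,\dots,v_i-1\}$. The highest bidder wins and pays her bid, and ties are broken uniformly. Let $u_i(b,\mathbf b_{-i})$ be the expected payoff of bid $b$. We write $u_i(b)$ when the opposing bids are clear, and $h_i$ for the highest bid opposing $i$.

The *score* of a bid and the best score are
$$S_i^t(b)=\sum_{s\le t}u_i(b,\mathbf b^s_{-i}),\qquad U_i^t=\max_bS_i^t(b).$$

A bidder is **mean-based** [BMSW, DHLZ] if there is a nonincreasing sequence $\gamma_t\to0$ such that, for every history $H_{t-1}$,
$$U_i^{t-1}-S_i^{t-1}(b)>V(t-1)\gamma_t\quad\Longrightarrow\quad\Pr[b_i^t=b\mid H_{t-1}]\le\gamma_t .$$
Examples include Hedge (multiplicative weights), Follow the Perturbed Leader, $\varepsilon_t$-Greedy and Follow the Leader. Bidders may use different algorithms. Taking a maximum, we assume that they share one sequence $\gamma_t$. Put $\Gamma_T=\sum_{t\le T}\gamma_t=o(T)$.

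Throughout,
$$m=v_2,\qquad g=v_1-v_2 .$$
The *runners-up* are the bidders $j\ge2$ with $v_j=m$, and $r$ is their number. The values are **critical** if $g=r=1$.

## 2. Previous results

- **Deng, Hu, Lin and Zheng [DHLZ].** If $g=0$, the fraction of rounds in which mean-based bidders play a pure Nash equilibrium tends to 1 almost surely. With at least three highest-value bidders, they also prove last-iterate convergence. For $g\ge1$ they show that both properties can fail. They observe experimentally that bidder 1 still seems to pay $v_2$, and list this case and the convergence rate as open problems.
- **Kolumbus and Nisan [KN].** Two mean-based no-regret bidders reach the second-price outcome, up to the grid size, *provided that their empirical distribution converges*. They conjecture that this assumption is unnecessary, at least for multiplicative weights.
- **Iterated dominance.** Mean-based learners eliminate iteratively strictly dominated actions in every finite game [BDO]; see [NZ] for a broader class of learners. This does not determine the price when $g\ge1$. Every bid of every other bidder is a best response to $b_1=m$. Every $k\in\{1,\dots,m\}$ is a best response of bidder 1 to a highest opposing bid of $k-1$. So all these bids survive.
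- **Other learners.** Hon-Snir, Monderer and Sela [HMS] treat deterministic best-response schemes such as fictitious play. Second-price guarantees hold for correlated equilibria [FLN], and for no-swap-regret bidders at polynomial rates [IS]. Ahunbay, Zheng and Lin [AZL] recently proved that if bidders 1 and 2 use online gradient ascent, the average revenue is asymptotically at least $v_2-2$, and tends to $v_2$ if $g\ge3$. Gradient ascent is not mean-based, and [AZL] describe the results for mean-based algorithms as partial.

## 3. New results

Define the **target** bid profiles as follows.

| Values | Target profiles |
|---|---|
| $g\ge1$, not critical | $b_1=m$: bidder 1 wins and pays exactly $v_2$ |
| critical | $b_1\in\{m-1,m\}$ and $b_2=m-1$ |
| $g=0$ | the pure Nash equilibria |

In the critical case the targets are also pure Nash equilibria. Bidder 1 earns her maximum, 1, from either bid. Bidder 2 earns nothing from a lower bid, and nobody else can win.

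Set
$$C=40NV^2,\qquad K=C^{m+1},\qquad Z_T=1+2NV\Gamma_T+\ln(1/\delta).$$

**Theorem 1 (main theorem).** Let the values be arbitrary, let all bidders be mean-based, and let $\delta\in(0,1)$. With probability at least $1-\delta$, simultaneously for all $T$, at most $KZ_T$ of the first $T$ rounds are not targets. In particular, the fraction of target rounds tends to 1 almost surely.

If $g\ge3$, this holds even when only bidders 1 and 2 are mean-based and the others choose their bids arbitrarily.

For fixed values, the expected number of non-target rounds is therefore $O(1+\Gamma_T)$. This is $O(\sqrt T\log T)$ for Hedge with step size $t^{-1/2}$, and $O(1)$ for Follow the Leader with any tie-breaking.

The order $\Gamma_T$ cannot be improved. If $g\ge1$ and $m\ge2$, then $b_1=0$ is never a target. Yet $\varepsilon_t$-Greedy with $\varepsilon_t=\gamma_t\le1$ bids 0 at least $\Gamma_T/V$ times in expectation.

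Let $\mu_T$ be the empirical distribution of the first $T$ bid profiles.

**Theorem 2 (limits of play).** Let all bidders be mean-based.

1. With probability at least $1-\delta$, every bidder has swap regret at most $3VKZ_T$ for all $T$. Hence, almost surely, every limit point of $\mu_T$ is a correlated equilibrium.
2. If $g\ge1$, every correlated equilibrium equals $\lim\mu_T$ for some mean-based algorithms.
3. If $g\ge1$ and $N=2$, then almost surely every limit point of $\mu_T$ is a mixed Nash equilibrium.
4. The fraction of rounds at a pure Nash equilibrium tends to 1 almost surely for all mean-based algorithms if and only if $g=0$, or $m=1$, or the values are critical.

**Theorem 3 (last iterate).** Suppose the bidders independently draw their bids from
$$x_i^t(b)\propto w_i(b)\exp\big(\eta_iS_i^{t-1}(b)\big),$$
with arbitrary constants $\eta_i,w_i(b)>0$. For every value profile, almost surely, $x^t$ converges to a mixed Nash equilibrium and only finitely many rounds are not targets.

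For this algorithm, [DGR] show in general games that the limit is an equilibrium *if it exists*. Theorem 3 proves that it exists.

Kolumbus and Nisan allow a bidder to bid her value, and they use fixed-horizon algorithms. In our units, such an algorithm is mean-based if, for some $\gamma=\gamma(T)\to0$, a bid trailing the best score by more than $V\gamma T$ is played with probability at most $\gamma$.

**Theorem 4 (the Kolumbus–Nisan conjecture).** Let two fixed-horizon mean-based bidders have bid sets $\{0,\dots,v_i\}$. With probability $1-o(1)$, the price lies in $[v_2-2,v_2+1]$ in all but $o(T)$ rounds. If $g\ge5$, then also bidder 1's average winning probability is at least $1-1/g-o(1)$.

For fixed values $v>w$ on an $\epsilon$-grid, the high bidder thus wins with probability $1-O(\epsilon)$ at price $w\pm O(\epsilon)$, with no convergence assumption. Section 9 shows that the $O(\epsilon)$ loss in winning probability is unavoidable once bidding one's value is allowed.

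**The idea.** While bidder 1 bids $m$, her opponents' scores do not change, so they have no reason to keep bidding high. Each bid below $m$, however, raises their best scores permanently. We therefore measure their reaction time by the number of low bids of bidder 1, rather than by elapsed rounds. Once they react, her lowest remaining bid loses ground at a constant rate. It cannot have built a large lead beforehand, because she would then have stopped bidding $m$ and triggered the reaction earlier.

## 4. Two preliminary lemmas

Call the bidders assumed to be mean-based *learners*. Fix $T$ and $Z\ge1$. A round $t\le T$ is **good** if
$$S_i^{t-1}(b_i^t)\ge U_i^{t-1}-Z\quad\text{for every learner }i,$$
and **bad** otherwise. The play is **$Z$-greedy** if at most $Z$ rounds are bad.

**Lemma 5.** With probability at least $1-\delta$, for every $T$ the first $T$ rounds are $Z_T$-greedy.

*Proof.* Let $X_t$ indicate that some learner's bid in round $t$ trails her best score by more than $V(t-1)\gamma_t$. A union bound gives $\mathbb E[X_t\mid H_{t-1}]\le NV\gamma_t$, so
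$$\mathbb E[e^{X_t}\mid H_{t-1}]\le1+(e-1)NV\gamma_t\le e^{2NV\gamma_t}.$$
Thus $\exp(\sum_{t\le T}X_t-2NV\Gamma_T)$ is a nonnegative supermartingale starting at 1. By Ville's maximal inequality, it stays below $1/\delta$ with probability at least $1-\delta$. On that event $\sum_{t\le T}X_t\le Z_T$ for all $T$.

Since $V(t-1)\gamma_t\le V\Gamma_T\le Z_T$ for $t\le T$, every round with $X_t=0$ is good. ∎

Theorem 1 therefore follows from a deterministic statement, proved in Sections 5 and 6:

> Every $Z$-greedy play has at most $KZ$ non-target rounds.

The next lemma is a form of the dominance step in [DHLZ]. For $0\le k\le m-1$, put
$$\phi(k)=\begin{cases}k+1,&k\le m-3,\\ k,&k\ge m-2.\end{cases}$$

**Lemma 6.** Let $v_j=m$, and suppose that $h_j<k$ in at most $a$ rounds. Then, for all $t$ and all $b<\phi(k)$,
$$S_j^t(b)\le ma+\tfrac34U_j^t .$$
Consequently, if a learner $j$ bids below $\phi(k)$ in a good round $t$, then $U_j^{t-1}\le4(ma+Z)$.

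*Proof.* Rounds with $h_j<k$ contribute at most $ma$. In any other round, $b$ earns nothing unless $b=k=h_j$ and $k\le m-3$. In that case
$$u_j(k)\le\tfrac12(m-k)\le\tfrac34(m-k-1)=\tfrac34u_j(k+1).$$
Payoffs are nonnegative, so summing gives the first claim. The second follows from $U_j^{t-1}-Z\le ma+\frac34U_j^{t-1}$. ∎

## 5. Proof of Theorem 1: a unique highest value

Assume $g\ge1$, so $V\ge2$, and fix a $Z$-greedy play. A round is **low** if $b_1^t<m$. Let $L^t$ count the low rounds up to $t$. Given a threshold $\Theta\ge0$, call round $t$ **late** if $L^{t-1}>\Theta$.

### 5.1 The counting lemma

**Lemma 7.** Let $k<m$. Suppose that $D^0=0$, that $D^t-D^{t-1}\le V$ for all $t$, and that in every good round $t$:

- (i) if $b_1^t\ge m$, then $D^{t-1}\le Z$;
- (ii) if $b_1^t=k$, then $D^{t-1}\ge-Z$;
- (iii) if $t$ is late, then $D^t-D^{t-1}\le-\frac14$.

Then bidder 1 bids $k$ at most $5V\Theta+20VZ$ times.

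*Proof.* Let $\tau\le T$ be the last round that is not late. Then $L^\tau\le\Theta+1$. Let $s$ be the last good round up to $\tau$ that is not low, or put $s=1$ if there is none. In either case $D^{s-1}\le Z$, and every round in $(s,\tau]$ is low or bad.

Let $t$ be a good late round with $b_1^t=k$, and let $n$ be the number of good late rounds before $t$. Apart from those $n$ rounds, the interval $[s,t-1]$ contains only round $s$, low rounds up to $\tau$, and bad rounds. Therefore
$$-Z\le D^{t-1}\le Z+V(\Theta+2+Z)-n/4,$$
so $n\le8Z+4V(\Theta+2+Z)$.

Counting non-late, bad and good late rounds separately, bidder 1 bids $k$ at most
$$(\Theta+1)+Z+\big(8Z+4V(\Theta+2+Z)+1\big)\le5V\Theta+20VZ$$
times. ∎

### 5.2 Choosing a comparison bid

**Lemma 8.** Let $0\le k\le m-1$, excluding $k=m-1$ if the values are critical. There are bids $c,c'$ of bidder 1 such that:

- (A) $u_1(k)-u_1(c)\le-\frac14$ whenever every runner-up bids at least $\phi(k)$;
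- (B) $u_1(k)-u_1(c)\le u_1(c')-u_1(m)$ against every opposing profile.

If $g\ge3$, then (A) needs only that bidder 2 bids at least $\phi(k)$.

*Proof.* Bid $m$ always wins, so $u_1(m)=g$. Except in the last case below, take $c=m$ and $c'=k$. Then (B) is trivial, and (A) asks for $u_1(k)\le g-\frac14$.

If $k\le m-3$, then bidder 2 outbids $k$, so $u_1(k)=0$. If $k\ge m-2$ and $g\ge3$, then bidder 2 at least ties $k$, so $u_1(k)\le(g+2)/2\le g-\frac12$. This settles $g\ge3$. Three cases remain.

*Case $k=m-1$.* The values are not critical, so $u_1(k)=\frac{g+1}{r+1}\le\frac34g$.

*Case $k=m-2$ and $\frac{g+1}{r+1}<\frac g2$.* Here $u_1(k)\le\frac{g+2}{r+1}\le\frac32\cdot\frac{g+1}{r+1}<\frac34g$.

*Case $k=m-2$ and $\frac{g+1}{r+1}\ge\frac g2$.* Take $c=c'=m-1$. Then (B) reads
$$u_1(m-2)+u_1(m)\le2u_1(m-1).$$
If $h_1\le m-2$, the left side is at most $2g+2$, which equals the right side. If $h_1=m-1$, the left side is $g$. Among bidder 1's opponents only runners-up can bid $m-1$, so the right side is at least $2(g+1)/(r+1)\ge g$.

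For (A), we have $h_1\in\{m-2,m-1\}$. If $h_1=m-2$, the difference is at most $(g+2)/2-(g+1)=-g/2$. If $h_1=m-1$, it is at most $-(g+1)/(r+1)\le-g/2$. ∎

### 5.3 The induction

Let $a_k$ count the rounds $t\le T$ with $b_1^t<k$, so $a_0=0$. For a given $k\le m-1$, use the threshold
$$\Theta_k=4N(ma_k+Z).$$

Let $j$ be a runner-up. In a low round nobody bids above $m-1$, so $u_j(m-1)\ge1/N$. Hence
$$U_j^t\ge L^t/N.\tag{1}$$
Since $h_j\ge b_1$, Lemma 6 applies with $a=a_k$. Together with (1), it gives:
$$\text{in a good late round, every learning runner-up bids at least }\phi(k).\tag{2}$$

For $k$ as in Lemma 8, put $D^t=S_1^t(k)-S_1^t(c)$. We check the hypotheses of Lemma 7. The increments are at most $V$. Condition (ii) follows from the definition of a good round, and (iii) follows from (2) and (A).

For (i), every $b\ge m$ has $S_1^{t-1}(b)\le S_1^{t-1}(m)$. So in a good round with $b_1^t\ge m$ we have $U_1^{t-1}\le S_1^{t-1}(m)+Z$. By (B),
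$$D^{t-1}\le S_1^{t-1}(c')-S_1^{t-1}(m)\le Z.$$

Lemma 7 now gives $a_{k+1}\le a_k+20NV(ma_k+Z)+20VZ$. Thus $a_{k+1}+Z\le C(a_k+Z)$, and
$$a_k+Z\le C^kZ\tag{3}$$
for $k\le m$ in the non-critical case and for $k\le m-1$ in the critical case.

**Non-critical values.** In round $t$, a bid above $m$ trails bid $m$ by at least $t-1$. Such bids therefore occur in at most $Z+1$ good rounds and $Z$ bad rounds. The number of non-target rounds is at most $a_m+3Z\le KZ$.

**Critical values.** Here bidder 1 cannot bid above $m$. Discard the bad rounds and the $a_{m-1}$ rounds with $b_1<m-1$. Every remaining non-target round has $b_2\le m-2$ and is of one of two kinds.

- It has $b_1=m-1$. Such a round is low, and by (2) with $k=m-1$ it is not late. There are at most $\Theta_{m-1}+1$ of these.
- It has $b_1=m$. The difference $S_1^t(m-1)-S_1^t(m)$ equals the number of rounds up to $t$ with $b_2\le m-2$. So there are at most $Z+1$ of these.

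The total is at most $a_{m-1}+\Theta_{m-1}+2Z+2\le C(a_{m-1}+Z)\le KZ$. ∎

## 6. Proof of Theorem 1: a tied highest value

Let $g=0$, and let $M$ be the set of bidders of value $m$. If $m=1$ there is only one bid profile, so assume $m\ge2$.

Now let $a_k$ count the rounds in which some member of $M$ bids below $k$. Since $|M|\ge2$, Lemma 6 applies to each $j\in M$ with $a=a_k$. Also $U_j^t\ge S_j^t(m-1)\ge t/N$. So if a member of $M$ bids at most $k\le m-3$ in a good round $t$, then $t-1\le4N(ma_k+Z)$. It follows that
$$a_{k+1}\le4N(ma_k+Z)+1+Z.$$
Hence $a:=a_{m-2}$ satisfies $a+Z\le C^{m-2}Z$.

Call $j\in M$ *pressed* in a round if some opponent bids $m-1$, or at least two opponents bid $m-2$. The difference $u_j(m-1)-u_j(m-2)$ is

- at least $1/N$ if $j$ is pressed;
- $0$ if $j$ is not pressed and $h_j=m-2$;
- $-1$ if $h_j<m-2$, which happens at most $a$ times.

So there are at most $N(a+Z)+1$ good rounds in which $j$ is pressed and bids $m-2$. Discard these rounds for every $j\in M$. Also discard the bad rounds and the rounds counted by $a$.

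In each remaining round, one of the following holds:

- all members of $M$ bid $m-1$;
- $M=\{1,2\}$, both bid $m-2$, and everyone else bids at most $m-3$.

The first kind of profile is a Nash equilibrium. So is the second, unless some bidder $\ell$ has value $m-1$. In that case each round of the second kind adds $1/3$ to $S_\ell(m-2)$, while $S_\ell(b)\le ma$ for every $b\le m-3$. So there are at most $3(ma+Z)+1$ such good rounds.

The number of non-target rounds is at most
$$(N^2+N+3m+2)(a+Z)\le C^2(a+Z)\le KZ.$$
This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

**Part 1.** The swap regret of bidder $i$ is
$$\max_f\sum_{t\le T}\big[u_i(f(b_i^t),\mathbf b_{-i}^t)-u_i(\mathbf b^t)\big],$$
where $f$ ranges over maps from her bid set to itself. Consider a $Z$-greedy play. Non-target rounds contribute at most $VKZ$. Target rounds contribute at most 0, except possibly for bidder 1 when $g\ge1$ and the values are not critical.

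In that case the target rounds contribute the sum of $u_1(f(m))-u_1(m)$ over those rounds. Let $s$ be the last good target round. (If there is none, the sum is at most $VZ$.) The sum of the same quantity over *all* rounds before $s$ is at most $Z$. Removing the non-target rounds changes it by at most $VKZ$. There are at most $Z+1$ target rounds from $s$ onward.

The swap regret is thus at most $2VKZ+Z+V(Z+1)\le3VKZ$. Now apply Lemma 5. Since $Z_T=o(T)$, every limit point of $\mu_T$ satisfies the correlated equilibrium inequalities.

**Part 2.** Let $\mu$ be a correlated equilibrium. We first show that it is supported on targets. This is a discrete version of the characterization in [FLN].

Bids above $m$ are strictly dominated for bidder 1. Let $k$ be her smallest bid in the support, and suppose $k<m$. Let $E$ be the set of support profiles with $b_1=k$ and no higher bid. Then $\mu(E)>0$, since otherwise the recommendation $k$ earns $0<g$.

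In every profile of $E$, each runner-up bids exactly $k$. Indeed, a recommendation below $k$ always earns zero, and if it occurs in $E$ then deviating to $k$ earns a positive amount. Comparing bidder 1's recommendation $k$ with the deviation $k+1$ therefore gives
$$\mu(E)\,\frac{v_1-k}{r+1}\ge\mu(E)\,(v_1-k-1).$$
As $v_1-k\ge g+1\ge2$, this forces $g=r=1$ and $k=m-1$.

So in the non-critical case $b_1=m$ throughout the support. In the critical case, we have shown that $b_1\ge m-1$, and that $b_1=m-1$ implies $b_2=m-1$. Also $b_1=m$ implies $b_2=m-1$, since otherwise deviating from $m$ to $m-1$ would be profitable. Thus $\mu$ is supported on targets.

It follows that each bid of each bidder $i$ in the support is a best response to the marginal $\mu_{-i}$. In the non-critical case, bidder 1 has a single recommendation and nobody else can win. In the critical case, this follows from the payoffs listed after the definition of targets.

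Next, construct a sequence of support profiles by always choosing one whose count so far is at most its $\mu$-share of the elapsed rounds. No count ever exceeds its share by more than 1. The discrepancies sum to zero, so all of them stay bounded. Along this sequence, each prescribed bid therefore trails the best score by at most some constant $B\ge1$.

Let each bidder play her prescribed bid if it trails by at most $B$, and a best-scoring bid otherwise. This algorithm is mean-based with $\gamma_t=\min(1,2B/t)$. When all bidders use it, they follow the sequence, and $\mu_T\to\mu$.

**Part 3.** A limit point is a correlated equilibrium supported on targets, so one of the two bidders has a constant bid. It is therefore a product distribution, and hence a Nash equilibrium.

**Part 4.** If $g=0$ or the values are critical, every target is a pure equilibrium. If $m=1$ and neither of these holds, the only target is $(1,0,\dots,0)$. It is an equilibrium because $(g+1)/(r+1)\le g$. Theorem 1 gives convergence in all these cases.

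Otherwise $m\ge2$, and $m$ is bidder 1's unique best response when all runners-up bid $m-1$ and the rest bid 0. Mix that profile with a small positive weight on $(m,0,\dots,0)$. The result is a correlated equilibrium, so it is a limit of play by Part 2. But $(m,0,\dots,0)$ is not a Nash equilibrium, since bidder 1 could win by bidding 1. ∎

## 8. Proof of Theorem 3

We use two standard facts. Almost surely, for each of the finitely many sets $A$ of bid profiles:

- $\mathbf b^t\in A$ finitely often if and only if $\sum_t\Pr[\mathbf b^t\in A\mid H_{t-1}]<\infty$ (Lévy's conditional Borel–Cantelli lemma);
- the frequency of $A$ differs from the average of these conditional probabilities by $o(1)$ (the martingale strong law).

We argue pathwise on this event. Since $x_i^{t+1}(b)=O\big(e^{-\eta_i(U_i^t-S_i^t(b))}\big)$, we have:

> **(F)** If $U_i^t-S_i^t(b)$ grows at least linearly, then $x_i^t(b)\to0$ and $i$ bids $b$ finitely often.

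Suppose first that $g\ge1$. By (F), bidder 1 bids above $m$ finitely often.

*Claim.* If there are infinitely many low rounds, then bidder 1 plays each bid $k$ covered by Lemma 8 finitely often.

We use induction on $k$. By (1), $U_j^t\to\infty$ for each runner-up $j$. If bidder 1 bids below $k$ finitely often, Lemma 6 gives $U_j^t-S_j^t(b)\to\infty$ for $b<\phi(k)$. Hence $x_j^t(b)\to0$, and the rounds in which some runner-up bids below $\phi(k)$ have density zero. By (A), $S_1^t(c)-S_1^t(k)$ grows at least linearly. Now (F) proves the claim.

**Non-critical values.** Lemma 8 covers every $k<m$, so the claim shows that there are only finitely many low rounds. By Borel–Cantelli, $x_1^t(m)\to1$. The other bidders' scores are eventually constant, so their strategies eventually equal a fixed profile $x_{-1}^\infty$.

The strong law gives $S_1^t(b)/t\to u_1(b,x_{-1}^\infty)$. If this limit exceeded $g$ for some $b$, then (F) would imply that $m$ is played finitely often, which is false. So $m$ is a best response to $x_{-1}^\infty$. The other bidders earn zero whatever they bid, so the limit is a Nash equilibrium.

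**Critical values.** Here $S_1^t(m-1)\ge S_1^t(m)$, so $x_1^t(m-1)/x_1^t(m)$ is bounded away from zero. There are therefore infinitely many low rounds. By the claim, bidder 1 bids below $m-1$ finitely often, and the probabilities of those bids tend to zero. Hence the strategies of bidders $j\ge3$ are eventually constant, and $\liminf x_1^t(m-1)>0$.

It follows that $U_2^t$ grows linearly, while $S_2^t(b)$ is bounded for $b\le m-2$. By (F), $x_2^t(m-1)\to1$ and bidder 2 eventually always bids $m-1$. Then $S_1^t(m-1)-S_1^t(m)$ is eventually constant, so $x_1^t$ converges. The limit is a product distribution supported on pure equilibria, and is therefore a Nash equilibrium.

**Tied values.** Let $g=0$ and $m\ge2$; the case $m=1$ is trivial. Lemma 6, the bound $U_j^t\ge t/N$ and (F) show by induction that members of $M$ bid below $m-2$ finitely often, with probabilities tending to zero.

By the list in Section 6, $S_j^t(m-1)-S_j^t(m-2)$ is then eventually nondecreasing for each $j\in M$. Thus $\liminf x_j^t(m-1)>0$. Each member of $M$ is consequently pressed with positive lower density, so this score difference grows linearly.

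By (F), $x_j^t(m-1)\to1$ for all $j\in M$, and these bidders eventually always bid $m-1$. The other strategies are then eventually constant, and the limit is a Nash equilibrium.

In each case, all sufficiently large rounds are targets. ∎

## 9. Proof of Theorem 4

Put $Z=1+V\sqrt\gamma\,T=o(T)$, where we may assume $\gamma\le1$. The expected number of bad rounds is at most $2(V+1)\gamma T$. By Markov's inequality, the play is $Z$-greedy with probability at least $1-4\sqrt\gamma$. Fix such a play. The proofs of Lemmas 6 and 7 are unchanged for the larger bid sets.

**Case $g\ge1$.** Bid $m+1$ always wins, so bids above $m+1$ occur at most $3Z$ times, as in Section 5.3. Define $a_k$ and $\Theta_k$ as there. Since $N=2$, inequality (1) still holds, and so does (2). In addition, bidder 2 does not bid $m$ in a good late round, because that bid has score zero while $U_2^{t-1}>Z$.

Put
$$R^t=\max_{b\ge m}S_1^t(b)=\max\{S_1^t(m),S_1^t(m+1)\},\qquad D^t=S_1^t(k)-R^t .$$
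The increments of $D$ are at most $V$, and conditions (i) and (ii) of Lemma 7 are immediate.

In a good late round, $S_1(m)$ increases by $g$ and $S_1(m+1)$ by $g-1$. If $g=1$, then $R^t=S_1^t(m)$ for all $t$. So in such a round $R$ increases by at least $\max(g-1,1)$.

Condition (iii) therefore holds for $k\le m-3$, where $u_1(k)=0$. If $g\ge5$, it also holds for $k\in\{m-2,m-1\}$, where $u_1(k)\le(g+2)/2\le g-\frac32$.

Thus (3) holds for $k\le m-2$, and for $k\le m$ when $g\ge5$. Since $b_2\le m$, the price lies in $[m-2,m+1]$ in all but $KZ$ rounds.

Now let $g\ge5$. Outside the $a_m$ low rounds, bidder 1 can lose only when $b_1=b_2=m$, and then with probability $\frac12$. Suppose she bids $m$ in a good round $t$, and bidder 2 has bid $m$ in $n$ earlier rounds. Comparing $m$ with $m+1$ gives
$$g(t-1-n/2)\ge(g-1)(t-1)-Z,$$
so $n/2\le(T+Z)/g$. Her losing probabilities therefore sum to at most $T/g+a_m+2Z\le T/g+KZ$.

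**Case $g=0$.** Let $L_j^t$ count bidder $j$'s bids below $m$ up to round $t$. Then $U_2^t\ge L_1^t/2$ and $U_1^t\ge L_2^t/2$. Once $L_1>2Z$, bidder 2 does not bid $m$ in good rounds. Hence $L_2^t\ge L_1^t-4Z$, and so $U_1^t\ge L_1^t/2-2Z$.

Let $a_k$ count the rounds in which either bidder bids below $k$. If bidder 1 bids at most $k\le m-3$ in a good round $t$, Lemma 6 gives $L_1^{t-1}\le8ma_k+12Z$. Each such round increases $L_1$, so there are at most $8ma_k+13Z$ of them.

By symmetry, $a_{k+1}\le16ma_k+27Z$. So (3) holds for $k\le m-2$, and the price lies in $[m-2,m]$ in all but $KZ$ rounds. ∎

**The loss of order $1/g$ is necessary.** Let $g\ge5$. Let bidder 1 always bid $m$, and let bidder 2 bid $m$ in every $g$-th round and $m-1$ otherwise. All of bidder 2's scores are zero. Bidder 1 has $S_1^t(m)\ge(g-\frac12)t$, while her other scores are at most $(g-1)t$. Both bidders thus follow the leader, and bidder 1 loses a fraction $1/(2g)$ of the auctions.

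## 10. What remains open

The constant $K$ is exponential in $v_2$, as is the convergence time in the analysis of [DHLZ]. We have not determined whether a polynomial constant is possible. Theorem 3 concerns constant step sizes. For Hedge with step size $t^{-1/2}$ and $g\ge1$, Theorems 1 and 2 apply, but we do not prove last-iterate convergence.
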